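\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Minor-Universal Planar Graphs]{The Smallest Minor-Universal Planar Graphs Are Subquadratic but Far from Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed surface $\Sigma$, let $M_\Sigma(n)$ be the least number of vertices of a graph on $\Sigma$ that contains every $n$-vertex graph on $\Sigma$ as a minor. We show that $M_\Sigma(n)=n^{\alpha+o(1)}$ when $\Sigma$ is the sphere, the projective plane or the torus. Here $\alpha$ is the growth exponent of the smallest rooted tree containing all binary trees with $n$ leaves, and $1.728<\alpha\le 1.894$. In particular, a single planar graph with $O(n^{1.895})$ vertices has all $n$-vertex planar graphs as minors. This improves the quadratic bound of Robertson, Seymour and Thomas. On every other closed surface, we show that order $n^2$ vertices are necessary. The construction cuts a graph recursively along short closed curves and reconnects the parts without disturbing the cyclic order of the cut edges.
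\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Square grids are central to the theory of graph minors, largely because one grid can stand in for all planar graphs of a given size. This fact turns the excluded grid theorem into a theorem about an arbitrary excluded planar graph. It is also the starting point for circuit layout without crossings. It is natural to ask how small such a stand-in can be.

\begin{definition}
Let $\Sigma$ be a closed connected surface. A graph drawn on $\Sigma$ without crossings is an \emph{$n$-universal host} if every simple graph with at most $n$ vertices that embeds in $\Sigma$ is a minor of it. The least number of vertices of such a host is denoted by $M_\Sigma(n)$.
\end{definition}

Robertson, Seymour and Thomas \cite{RST} showed that a grid with $O(n^2)$ vertices is $n$-universal for the sphere. Gavoille and Jacques \cite{GJ} extended the quadratic bound to surfaces of higher genus. Among grids the quadratic order is best possible, as nested triangles show \cite{DLT,V}. That example says nothing about other hosts, since nested triangles fit in a thin tube of linear size. To our knowledge it has been open whether any planar host has $o(n^2)$ vertices, and no lower bound of the form $n^{1+\varepsilon}$ has been known. The requirement that the host be planar matters: without it, $n^{1+o(1)}$ edges suffice even for containment as a subgraph \cite{EJM}.

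More is known about a related problem for trees. Let $u(n)$ be the least number of leaves of a rooted tree that contains all binary trees with at most $n$ leaves, in the sense of Section~\ref{sec2}. Gawrychowski, Kuhn, {\L}opusza\'nski, Panagiotou and Su \cite{GKLPS} showed that the growth exponent $\alpha$ of $u(n)$ lies between about $1.728$ and $1.894$.

\medskip
We prove that the two problems have the same exponent. If $\Sigma$ is the sphere, the projective plane or the torus, then $M_\Sigma(n)=n^{\alpha+o(1)}$, and hence
\[
c\,n^{1.728}\le M_\Sigma(n)\le C\,n^{1.895}
\]
for positive constants $c$ and $C$. So the grid can be beaten by a power of $n$, but no planar host has almost linear size. For all other surfaces we prove $M_\Sigma(n)\ge c_\Sigma n^2$, so there the quadratic bound cannot be improved. We do not determine the numerical value of $\alpha$, which is unknown for trees as well.

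The upper bound uses the method by which Diao, Ernst, Por and Ziegler \cite{DEPZ} bounded the ropelength of knots. They cut a plane graph along short closed curves, collapse the far side of each curve to a vertex, and record the cyclic order of the cut edges. This record lets them reconnect the parts with the original topology. They work in space, where the inside of a curve can be placed next to its outside. In a planar host the nesting of the curves has to be reproduced, and this is how universal trees enter. Our short curves come from the two tools of Lipton and Tarjan \cite{LT}, namely distance levels and fundamental cycles. Sweeps of shallow regions with a logarithmic loss, like the one in Lemma~\ref{comb}, appear in \cite{HNSS}. Hosts made of grids joined in the pattern of a tree go back to the tree of meshes \cite{BL}.

\medskip
Section~\ref{sec2} fixes the terminology and recalls the bounds for trees. Section~\ref{sec3} introduces good disks and combs, and Section~\ref{sec4} uses them to subdivide a graph in a balanced way. Section~\ref{sec5} describes the junctions from which all our hosts are made. In Section~\ref{sec6} we assemble the hosts and verify that they are universal. Section~\ref{sec7} proves the lower bounds. Section~\ref{sec8} estimates the size of the hosts and deduces the main theorem. Some questions are collected in Section~\ref{sec9}.

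\section{Basic Terminology on Universal Trees and Plane Pieces}\label{sec2}

Logarithms are to base 2. Implied constants depend at most on $\Sigma$.

A \emph{binary tree} is a rooted tree in which every node has zero or two children. A rooted tree $U$ \emph{contains} a binary tree $T$ if the nodes of $T$ can be mapped to nodes of $U$ so that the two children of any node $x$ go to incomparable descendants of the image of $x$.

We can make $U$ binary by suppressing nodes with one child and splitting nodes with more than two. This keeps its leaves, and it still contains $T$. Once $U$ is binary, move the image of each leaf of $T$ down to a leaf. Then, working upward, move the image of every other node to the lowest common ancestor of the images of its children. This exhibits a subdivision of $T$ in $U$, with leaves at leaves.

\begin{definition}
Let $u(n)$ be the least number of leaves of a rooted tree containing every binary tree with at most $n$ leaves, and let
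\[
\alpha=\liminf_{n\to\infty}\frac{\log u(n)}{\log n}.
\]
\end{definition}

The next lemma and its proof are due to \cite{GKLPS}. We include the argument in the form that we need.

\begin{lemma}\label{trees}
We have $u(n)\le n^{1.894}$ for all $n$, and $\alpha>1.728$.
\end{lemma}

\begin{proof}
Let $R(y)$ be the empty sequence for $y<1$, and the concatenation $R(y/2),\,y,\,R(y/2)$ for $y\ge1$. A sequence of positive integers with sum at most $y$ is dominated term by term by a subsequence of $R(y)$. Indeed, some term has a sum of at most $y/2$ on each side of it, and we may use induction.

Let $\theta=0.704$. Let $U(x)$ be a single leaf for $1\le x<2$. For $x\ge2$, form $U(x)$ from a downward path by hanging the trees $U(y)$ from it, with $y$ running through $R((1-\theta)x)$, and putting $U(\theta x)$ and $U(x/2)$ below its last node.

Let $T$ have at most $x$ leaves. If it has at most $\theta x$ leaves, it is contained in $U(\theta x)$ by induction. Otherwise consider its lowest node with more than $\theta x$ leaves. The children of that node have at most $\theta x$ and $x/2$ leaves, and the subtrees branching off above it have fewer than $(1-\theta)x$ leaves in total. So $U(x)$ contains $T$. For $p=1.894$,
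\[
\theta^p+2^{-p}+\frac{(1-\theta)^p}{1-2^{1-p}}<0.5145+0.2691+0.2159<1,
\]
so by induction $U(x)$ has at most $x^p$ leaves.

For the lower bound, let $U$ be a binary tree realizing $u(n)$, and let $2\le s\le n$. Take any binary tree with at most $\lfloor n/s\rfloor$ leaves, and replace each leaf by a binary tree with $s$ leaves and height $s-1$. Since $U$ contains the result, the original tree is contained in the subtree of $U$ formed by the nodes of height at least $s-1$. The leaves of this subtree are the nodes of height exactly $s-1$. Counting the internal nodes of $U$ by height gives
\[
u(n)-1\ge\sum_{s=2}^n u(\lfloor n/s\rfloor).
\]
By induction, $u(n)\ge c_\gamma n^\gamma$ whenever $\gamma>1$ and $\sum_{s\ge2}s^{-\gamma}>1$. Hence $\alpha$ is at least the root $1.7286\ldots$ of $\zeta(\gamma)=2$.
\end{proof}

For the upper bound it is enough to treat cubic graphs.

\begin{lemma}\label{cubic}
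Every simple graph with $n$ vertices on $\Sigma$ is a minor of a cubic graph with $O(n)$ vertices that is dual to a simplicial triangulation of $\Sigma$.
\end{lemma}

\begin{proof}
Add $O(n)$ vertices and edges so that all faces are disks. Two barycentric subdivisions give a simplicial triangulation $\Delta$ containing a subdivision of the graph. Now take the dual of the barycentric subdivision of $\Delta$. Contracting the cycle that surrounds each vertex of $\Delta$ shows that this dual has the graph of $\Delta$ as a minor.
\end{proof}

We also need the following standard fact.

\begin{theorem}[\cite{AH}; see also \cite{MT}]\label{short}
A simplicial triangulation of the torus or the projective plane with $n$ vertices has a noncontractible cycle with $O(\sqrt n)$ edges.
\end{theorem}

\begin{definition}
A \emph{piece} is a finite graph of maximum degree at most 3, drawn without crossings in an oriented disk, annulus or pair of pants (a sphere with three holes). It meets the boundary only in points of degree one, called \emph{ends}, and every component is required to have an end. The word \emph{vertex} will refer only to the vertices that are not ends. Their number is the \emph{weight} of the piece.
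\end{definition}

All curves and paths avoid the vertices and cross edges transversally. If a piece is cut along simple closed curves into disks, annuli and pairs of pants, then the crossing points become ends and the parts are again pieces. We often name a piece by its surface. For a closed disk $X$, we write $|X|$ for its weight and $b(X)$ for the number of its ends.

\section{Good Disks and Combs: Definitions and Subdivisions}\label{sec3}

A recursive construction needs a class of pieces that reproduces itself under cutting. We use the disks whose boundary is short in comparison with their weight.

\begin{definition}
A disk $X$ is \emph{good} if $b(X)\le3\sqrt{|X|}$.
\end{definition}

A small disk around one vertex is good, and so is a disk that misses the graph.

\begin{definition}
Let $Y_0\supset Y_1\supset\dots\supset Y_r$ be disks, each in the interior of the preceding one. Let $Z_i$ be a disk in the open annulus between $Y_{i-1}$ and $Y_i$ that contains all the vertices of that annulus. The annulus between $Y_0$ and $Y_r$ is then called a \emph{segment} with \emph{teeth} $Z_1,\dots,Z_r$. Its \emph{width} is the largest of the numbers $b(Y_i)$ and $b(Z_i)$. If $Y_r$ misses the graph, then the disk $Y_0$ is called a \emph{comb}.
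\end{definition}

A tooth may miss the graph, so every annulus of weight zero is a segment. A good disk is a comb whose only tooth is a slightly smaller copy of itself.

\begin{lemma}\label{shell}
Let $X$ be a disk of weight $k\ge2$. Its vertices can be covered by disjoint good disks $Z_1,\dots,Z_r$ in its interior, with $1\le|Z_j|<k$, that have the following property. Every point of $X$ off the graph and outside these disks can be joined to $\partial X$ by a path that avoids the disks and crosses at most $\sqrt k+1$ edges.
\end{lemma}

\begin{proof}
The \emph{depth} of a face is the least number of edges crossed by a path from it to $\partial X$. For $i\ge1$, a \emph{level-$i$ region} is a component $K$ of the union of the closed faces of depth at least $i$.

Since degrees are at most 3, $K$ is a surface bounded by disjoint cycles of the graph. Each of these cycles has a face of depth $i-1$ on its other side, and that face can be joined to $\partial X$ outside $K$. So $K$ is a disk bounded by one cycle. Two faces at a common vertex differ in depth by at most 1. Hence regions of different levels have disjoint boundaries.

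Let $K^-$ be a slightly smaller disk inside $K$. Then $b(K^-)$ is at most the number of vertices on $\partial K$. If $K_1$ is a region of the next level inside $K$, it follows that
\[
|K^-|\ge|K_1^-|+b(K_1^-).
\]
In particular, if $K_1^-$ has positive weight and is not good, then
\begin{equation}\label{growth}
\sqrt{|K^-|}\ge\sqrt{|K_1^-|}+1.
\end{equation}

Choose the maximal disks among those $K^-$ that are good and have positive weight. Add a small disk around each remaining vertex. All the chosen disks are good and have weight less than $k$.

Let $p$ be a point outside the chosen disks, in a face of depth $i\ge1$. It lies in nested regions $K_1\supset\dots\supset K_i$ of levels $1,\dots,i$. For $j<i$, the disk $K_j^-$ contains $p$ and the cycle $\partial K_{j+1}$. It therefore has positive weight and is not good. By \eqref{growth}, $i-1\le\sqrt k$.

Now go from $p$ to $\partial X$, lowering the depth by one at each crossing. If $K_i^-$ was chosen, then $p$ lies in the thin strip $K_i\setminus K_i^-$, and we cross $\partial K_i$ at once. After $j$ crossings, $1\le j<i$, the path is in a face of depth $i-j$ in $K_{i-j}$, and no chosen disk $K^-$ meets such a face. The small disks around vertices are easily avoided. The path crosses $i\le\sqrt k+1$ edges.
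\end{proof}

The disks of Lemma~\ref{shell} are all close to the boundary. This allows us to peel them off one at a time with short curves.

\begin{lemma}\label{comb}
There is an absolute constant $c_0\ge10$ with the following property. For $k\ge2$, put
\[
W(k)=\lceil c_0\sqrt k\,\log k\rceil .
\]
Every disk $X$ with $|X|\le k$ and $b(X)\le10\sqrt k$ is a comb of width at most $W(k)$ with good teeth. If $|X|\ge2$, each tooth has smaller weight than $X$.
\end{lemma}

\begin{proof}
The case $|X|\le1$ is clear. Otherwise take the disks of Lemma~\ref{shell}. Collapse each of them to a point, called an \emph{item}, and collapse the outside of $X$ to a point $\infty$. We obtain a connected graph $H$ on the sphere with $O(k)$ edges and with degrees at most $10\sqrt k$. Let $\Gamma$ be its barycentric subdivision. The vertices of $\Gamma$ are $\infty$, the items, the midpoints of the edges of $H$, and the centers of the faces of $H$.

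Choose a spanning tree $\tau$ of $\Gamma$ as follows. Join $\infty$ to the centers of the faces incident with it. Reach the other centers by breadth-first search, passing from center to center through midpoints. Attach each remaining midpoint and each item to a center as a leaf. The path in $\tau$ from a vertex to $\infty$ will be called its \emph{root path}. By Lemma~\ref{shell}, a root path contains at most $\sqrt k+2$ midpoints. It contains no item except possibly its first vertex.

The triangles of $\Gamma$, with adjacency across the edges not in $\tau$, form a tree $\sigma$ of maximum degree at most 3. Root $\sigma$ at a leaf. Remove the triangles other than the root one at a time, in postorder, always treating the larger subtree of a node first. At every moment the removed triangles form a union of $O(\log k)$ complete subtrees of $\sigma$. The reason is that each additional subtree corresponds to an ancestor at which we have entered the smaller child.

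Let $O_t$ be the union of $\infty$, the first $t$ removed closed triangles, and the root paths of their vertices. The set $O_t$ is connected. Its complement is also connected, because the remaining triangles form a subtree of $\sigma$ and the edges of $\Gamma$ that join them are not in $O_t$. Hence a thin regular neighborhood of $O_t$ is a disk. Let $Y_t$ be the complementary disk. If the neighborhoods are made to thicken with $t$, the disks $Y_t$ are nested, and $Y_0$ corresponds to $X$.

We next bound $b(Y_t)$. The triangles of a complete subtree of $\sigma$ fill a region bounded by the cycle in $\tau\cup e$, where $e$ is the edge of $\Gamma$ separating the subtree from its parent. This cycle lies in the union of $e$ and the root paths of the two endpoints of $e$. A root path that starts in the region and leaves it must follow one of those two paths from then on. Consequently, every vertex of $O_t$ that lies on a remaining triangle is $\infty$ or belongs to one of $O(\log k)$ root paths. The curve $\partial Y_t$ crosses $H$ only next to such vertices. It does so at most twice at a midpoint, and at most $10\sqrt k$ times at an item or at $\infty$. Thus $b(Y_t)=O(\sqrt k\log k)$.

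Each step adds at most one item to $O_t$, and at the end all the items have been added. Keep $Y_0$ and, for each item, the first disk $Y_t$ not containing it. Replace the last kept disk by a small disk inside it that misses the graph. Expanding the items back to disks gives the comb.
\end{proof}

\section{Balanced Subdivisions of Disks and Annuli}\label{sec4}

We now cut a good disk into a bounded number of light parts. From here on, all combs are understood to have good teeth.

\begin{lemma}\label{balanced}
Let $a\ge2$ be an integer, let $k\ge a$, and let $X$ be a good disk of weight at most $k$. Then $X$ can be cut along disjoint simple closed curves in the pattern of a binary tree with at most $4a$ leaves, so that:
\begin{enumerate}
\item each leaf corresponds to a comb of weight at most $k/a$;
\item each internal node corresponds to a pair of pants of weight zero, preceded by a segment of weight at most $k/a$ whose teeth are combs.
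\end{enumerate}
All these combs and segments have width at most $W(k)$.
\end{lemma}

\begin{proof}
Call a disk \emph{heavy} if its weight exceeds $k/a$, and \emph{light} otherwise. If $X$ is light, one leaf suffices.

Otherwise we grow a binary tree of disks with root $X$. Whenever a leaf is a heavy good disk, write it as a comb by Lemma~\ref{comb}, and give each disk $Y_{i-1}$ of that comb the two children $Z_i$ and $Y_i$. The teeth have smaller weight than the comb, so the process stops. In the final tree, all leaves are light and all disks have at most $W(k)$ ends. The region between a node and its two children is a pair of pants of weight zero.

Every light node is a comb. Indeed, it is either a leaf or a disk $Y_i$ all of whose remaining teeth are light, hence leaves.

Mark the heavy nodes with no heavy child. They are disjoint disks, so there are fewer than $a$ of them. Mark also the heavy nodes with two heavy children, of which there are again fewer than $a$. The other heavy nodes form chains, and each has one light child. Going down each chain, mark a node whenever the light children met since the last mark or the top of the chain, its own included, have total weight greater than $k/a$. This adds fewer than $a$ marks.

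The marked nodes are the internal nodes of the required tree, and their light children are its leaves. There are at most $3a+1\le4a$ leaves. The run of unmarked heavy nodes directly above a marked node forms a segment of weight at most $k/a$, whose teeth are the light children of these nodes. If the run is empty, use a thin collar of the curve as the segment.
\end{proof}

For the torus we need a similar statement about annuli.

\begin{lemma}\label{annulus}
Let $k\ge2$. A piece in an annulus, of weight at most $k$ and with at most $\sqrt k$ ends on each boundary circle, is a segment whose teeth are combs. The segment and the combs have width at most $W(k)$.
\end{lemma}

\begin{proof}
Regard the annulus as a disk with a hole, and measure the depth of faces from the outer boundary. Let $p$ be the least depth of a face touching the hole. For $1\le i\le p$, consider the union of the hole and the closed faces of depth at least $i$, and let $K_i$ be its component containing the hole. As in Lemma~\ref{shell}, the $K_i$ are nested disks bounded by disjoint cycles of the graph.

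Take the two boundary circles, together with the curves $\partial K_i^-$ for which $\partial K_i$ has at most $\sqrt k$ vertices. Each of these curves meets the graph at most $\sqrt k$ times. Fewer than $\sqrt k$ indices $i$ are omitted. Hence, by descending in depth, we can join any two consecutive curves by a path between them that crosses at most $\sqrt k+2$ edges.

Cut the annulus between two consecutive curves along such a path, and shrink it slightly. The result is a disk that contains all the vertices of this annulus and has at most $4\sqrt k+4\le10\sqrt k$ ends. By Lemma~\ref{comb}, it is a comb of width at most $W(k)$. These disks are the teeth.
\end{proof}

\section{Boards and Junctions}\label{sec5}

Hosts will be assembled from parts that correspond to pieces. A part must accept its cut edges wherever its neighbor delivers them, as long as the cyclic order is right.

\begin{definition}
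A \emph{board} is a graph drawn without crossings in an oriented disk, annulus or pair of pants, meeting the boundary only in vertices of degree one, called \emph{terminals}.

Suppose that the boundary circles of a piece are matched with those of a board, and that each circle has at least as many terminals as ends. The board \emph{carries} the piece if the following holds for every injection of ends into terminals that preserves the cyclic order on each circle: the board contains a subdivision of the piece, in which each end is its assigned terminal and no other terminal is used.
\end{definition}

Two boards are \emph{glued} along boundary circles by identifying the circles, compatibly with the orientations of the surfaces, so that terminals meet terminals. If one circle has more terminals than the other, the surplus is deleted first. A hole is \emph{filled} by deleting its terminals and attaching an empty disk.

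\begin{lemma}\label{glue}
Suppose that a piece is cut into parts along disjoint simple closed curves, that each part is carried by a board, and that these boards are glued in the same pattern. Then the resulting board carries the piece.
\end{lemma}

\begin{proof}
For each cutting curve, assign its crossing points to identified terminals, preserving the cyclic order. The assignment is admissible for the boards on both sides. The subdivisions that they provide meet exactly in the assigned terminals, and their union is the required subdivision.
\end{proof}

\begin{lemma}\label{junction}
For every integer $W\ge1$ there is a board $J_W$ in a pair of pants, with $O(W^2)$ vertices and $W$ terminals on each boundary circle, that has the following property. It carries every piece in a pair of pants with weight at most $W$ and at most $W$ ends on each circle, for every matching of the boundary circles.
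\end{lemma}

\begin{proof}
Let $M$ be a sufficiently large multiple of $W$. Take a grid with $2M+1$ rows and $4M+3W$ columns. In the middle row choose three blocks of $W$ consecutive vertices, with $M$ columns before, between and after the blocks. These vertices are the terminals. Delete all edges at them except the upward ones. Under each block, remove a thin rectangular hole whose top side passes through the block. Adding a point at infinity gives a board $J_W$ in a pair of pants.

Suppose that a piece and an assignment of its ends are given. Collapse each boundary circle to a \emph{hole vertex}. Add auxiliary edges, to be erased at the end, so as to obtain a connected graph on the sphere with $O(W)$ edges. At each hole vertex choose a corner between the end assigned to the rightmost used terminal and the end assigned to the leftmost one. At the other vertices, and at hole vertices without ends, choose any corner.

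Take the boundary of a thin neighborhood of a spanning tree, and push it in until it touches each vertex at the chosen corner. This simple closed curve passes once through each vertex and crosses each edge at most twice. At every vertex, all edges leave on the same side of it.

By an orientation-preserving homeomorphism, send the curve to the $x$-axis together with the point at infinity. We are free to choose which point of the curve goes to infinity, and to turn the picture through $180$ degrees. So we can put the three hole vertices in the required order from left to right.

Each edge now consists of at most three arcs, each in the upper or lower half-plane. Replace each vertex by a short interval of the axis from which its edges leave at distinct points. Replace the arcs by rectangular arches whose heights increase with nesting.

If the edges of a hole vertex leave upward, put a thin rectangular hole under its interval. If they leave downward, erase the interval and continue the edges across the axis, by nested upper arches, to a new interval immediately to the right. Put the hole under that interval. In both cases the ends arrive at the top of the hole in the required order from left to right.

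The drawing consists of $O(W)$ horizontal and vertical line segments, hence at most $M$ of them. The only vertical segments in the $x$-range of a hole are those ending on it. An order-preserving change of the two coordinates therefore moves the drawing into $J_W$ and each end to its assigned terminal.
\end{proof}

We call $J_W$ a \emph{junction}. It also carries pieces in annuli and disks that satisfy the same bounds, since we may remove from them small disks that miss the graph.

\section{Universal Hosts via Reconnection}\label{sec6}

Fix an integer $a\ge2$ and a threshold $k_0\ge a$, both to be chosen in Section~\ref{sec8}. For every real $k\ge1$ we construct a board $D(k)$ in a disk, with $\lceil3\sqrt k\rceil$ terminals, that carries all good disks of weight at most $k$.

\subsection{Tubes.}
Let $k\ge2$ and $W=W(k)$. Suppose that boards $B(y)$ in disks, with at most $W$ terminals each, are given for $y>W$ up to some bound. The \emph{tubes} $T(x)$ built from them are boards in annuli, defined as follows.
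\begin{itemize}
\item If $x\le W$, then $T(x)$ is $J_W$ with one hole filled.
\item If $x>W$, then $T(x)$ is obtained by gluing two copies of $T(x/2)$ and one copy of $B(x)$ to the three boundary circles of $J_W$.
\end{itemize}
This is the pattern of the sequence $R$ in Lemma~\ref{trees}.

\begin{lemma}\label{tube}
The tube $T(x)$ carries every segment of weight at most $x$ and width at most $W$, provided that each tooth $Z$ is carried by $B(y)$ whenever $y>W$ and $|Z|\le y\le x$.
\end{lemma}

\begin{proof}
For $x\le W$, apply Lemma~\ref{junction}. For $x>W$, choose a tooth such that the teeth before it, and also the teeth after it, have total weight at most $x/2$. This tooth is carried by $B(x)$. The pair of pants around it is carried by $J_W$. The two remaining segments are carried by the copies of $T(x/2)$, by induction. If one of these segments has no teeth, we take it to be a thin collar with an empty tooth. Now apply Lemma~\ref{glue}.
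\end{proof}

Suppose that $D(y)$ is available for $y\le x$, where $x\le k$. Let $C(x)$ be the tube built from the boards $D(y)$, with one hole filled. It carries every comb of weight at most $x$ and width at most $W$.

Let $A(x)$ be the tube built from the boards $C(y)$. It carries every segment of weight at most $x$ whose teeth are combs, all widths being at most $W$. In particular, it carries any annulus crossed by at most $W$ parallel edges. Note that $C(x)$ and $A(x)$ also depend on $k$, through $W$.

\subsection{Boards for good disks.}
For $k<k_0$, let $D(k)$ be $J_{\lceil3k\rceil}$ with two holes filled.

For $k\ge k_0$, let $U$ be a binary tree with $u(4a)$ leaves that contains all binary trees with at most $4a$ leaves. Put a copy of $C(k/a)$ at each leaf of $U$. At each internal node put a copy of $A(k/a)$ followed by a copy of $J_W$. Glue these boards in the pattern of $U$ to obtain $D(k)$.

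In both cases, delete terminals until $\lceil3\sqrt k\rceil$ are left. The recursion refers only to boards $D(y)$ with $y\le k/2$.

\begin{lemma}\label{disk}
The board $D(k)$ carries every good disk of weight at most $k$.
\end{lemma}

\begin{proof}
For $k<k_0$, this is Lemma~\ref{junction}. Let $k\ge k_0$, and assume the statement for all $y\le k/2$.

Cut the disk as in Lemma~\ref{balanced}, and find a subdivision of the resulting binary tree in $U$, with leaves at leaves. Each comb at a leaf is carried by the board $C(k/a)$ at its image. At the image of an internal node, $A(k/a)$ carries the segment and $J_W$ carries the pair of pants. The two children may be exchanged in $U$, but Lemma~\ref{junction} allows every matching of the boundary circles.

It remains to pass through the nodes of $U$ that subdivide an edge or lie above the image of the root. For this, cut the piece along further curves parallel to the corresponding cutting curve, or to the outer boundary. Each new annulus consists of at most $W$ parallel edges, so it is carried by $A(k/a)$ or by $J_W$. Lemma~\ref{glue} completes the proof, the unused branches of $U$ being ignored.
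\end{proof}

\subsection{Hosts on closed surfaces.}

\begin{lemma}\label{hosts}
Let $\Sigma$ be the sphere, the projective plane or the torus. There is an integer $k=O(n)$ such that $M_\Sigma(n)$ is at most the number of vertices of $D(k)$ in the first two cases, and of $A(k)$ in the third.
\end{lemma}

\begin{proof}
It suffices to find a subdivision of each cubic graph $G$ given by Lemma~\ref{cubic}. Take $k$ to be a large multiple of $n$.

On the sphere, subdivide an edge of $G$ and join the new vertex to the boundary of a small disk removed from an adjacent face. The result is a good disk, and it is carried by $D(k)$.

On the other two surfaces, Theorem~\ref{short} gives a noncontractible simple closed curve that crosses $G$ in $L$ points, where $1\le L\le\sqrt k$. Cut along this curve.

The projective plane becomes a disk with $2L$ ends, where the $i$th end is to be joined to the $(i+L)$th. Subdivide edges until the weight is $k$. The disk is then good. Put $L_0=\lfloor\sqrt k\rfloor$, keep $2L_0$ terminals of $D(k)$, and identify opposite points of the boundary so that terminal $i$ meets terminal $i+L_0$. This gives a graph on the projective plane that does not depend on $G$. Assigning the ends to the terminals $1,\dots,L$ and $L_0+1,\dots,L_0+L$ yields a subdivision of $G$.

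The torus becomes an annulus, which is carried by $A(k)$ by Lemma~\ref{annulus}. Glue the two boundary circles of $A(k)$ to each other to obtain a graph on the torus. Assign the two copies of each crossing point to a pair of identified terminals, preserving the cyclic order. Again we obtain a subdivision of $G$.
\end{proof}

\section{Nested Cycles in Universal Hosts}\label{sec7}

We now show that a universal host on the sphere, projective plane or torus must conceal a universal tree. On the other surfaces it must contain two large families of cycles that cross each other.

Both arguments use the following observation. Suppose that $H$ is drawn on $\Sigma$ and has $G$ as a minor. Choose a spanning tree in each branch set, and an edge of $H$ for each edge of $G$. Shrinking disjoint disk neighborhoods of the trees to points gives a drawing of $G$ on $\Sigma$. Every family of disjoint cycles of this drawing lifts to an isotopic family of disjoint cycles of $H$.

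\begin{theorem}\label{lower}
Let $\Sigma$ be the sphere, the projective plane or the torus. There is a constant $c_1$ such that $u(n)\le c_1M_\Sigma(c_1n)$ for all $n$.
\end{theorem}

\begin{proof}
Let $H$ be a $c_1n$-universal host with $N$ vertices. By adding edges we may assume that it is connected. We construct from $H$ a rooted tree $U$ with $O(N)$ leaves, and show that $U$ contains every binary tree $T$ with at most $n$ leaves.

\medskip
(1) \emph{The tree $U$.} Fix a vertex $r$ of $H$, and let the \emph{level} of a vertex be its distance from $r$. Consider the vertex sets of the components of the subgraphs induced on the vertices of level at least $i$, for all $i\ge0$, together with all single vertices. Any two of these sets are nested or disjoint. They therefore form a rooted tree whose leaves are the $N$ vertices. Number the vertices from $1$ to $N$ so that each of the sets is an interval.

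For each power of two $m\le n$, put
\[
q_m=\lceil m^{1.9}\rceil,\qquad d_m=\lceil2m^{0.95}\rceil .
\]
Note that $d_m^2\ge2q_m$. Below each vertex whose number is divisible by $q_m$, attach a tree with $u(m)$ leaves that contains all binary trees with at most $m$ leaves. Call the result $U$. By Lemma~\ref{trees}, its number of leaves is at most
\[
N+\sum_m N\,m^{1.894-1.9}=O(N),
\]
since the sum runs over powers of two.

\medskip
(2) \emph{A planar graph encoding $T$.} We draw disjoint triangles in the plane, including one triangle $C_x$ for each node $x$ of $T$. Let $x$ have children $y$ and $z$, where $y$ has no more leaves than $z$. Call $y$ the \emph{light} child. Let $m$ be the least power of two that is at least the number of leaves of $y$, and let $d=d_m$. Inside $C_x$ draw, side by side, two chains of nested triangles
\[
E_1,\dots,E_{2d}=C_y\qquad\text{and}\qquad F_1,\dots,F_{2d}=C_z,
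\]
each listed from the outside in.

The subtrees of light children with more than $m/2$ and at most $m$ leaves are pairwise disjoint, so there are at most $2n/m$ of them. The total number of triangles is therefore $O\bigl(\sum_m n\,m^{-0.05}\bigr)=O(n)$.

Place three copies of this configuration side by side, and add edges to obtain a simple plane triangulation $G$. It has $O(n)$ vertices and is 3-connected.

If $c_1$ is large, $H$ has $G$ as a minor. On the torus and the projective plane it even has the disjoint union of $G$ and $K_5$ as a minor. All faces of a connected nonplanar graph on these two surfaces are open disks. So in these cases the model of $G$ lies in an open disk, which we complete to a sphere by adding a point.

By Whitney's theorem, the drawing of $G$ on the sphere is unique up to homeomorphism. Hence the triangles lift to disjoint cycles of $H$, bounding closed disks that are nested in the same way as the triangles. The three outermost disks are disjoint, so one of them contains neither $r$ nor the added point. We use that copy of the configuration, and keep the names $C_x$, $E_i$, $F_i$ for its cycles in $H$.

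\medskip
(3) \emph{Finding $T$ in $U$.} For one of these cycles $C$, let $\varphi(C)$ be the least level of a vertex on $C$. A shortest path from a vertex inside $C$ to $r$ must meet $C$. So all vertices strictly inside $C$ have level greater than $\varphi(C)$. Moreover, $C$ and all vertices inside it lie in one component $K(C)$ of the subgraph induced on the levels at least $\varphi(C)$.

We prove by induction from the leaves that the subtree of $U$ rooted at $K(C_x)$ contains the subtree of $T$ rooted at $x$. This is trivial if $x$ is a leaf. Otherwise use the notation of step (2). Both $K(C_y)$ and $K(C_z)$ are subsets of $K(C_x)$. We claim that at least one of the following holds:
\begin{equation}\label{alt}
K(C_y)\cap K(C_z)=\emptyset,\qquad\text{or}\qquad |K(C_x)\setminus K(C_z)|\ge d^2 .
\end{equation}
For $i\le d$, nesting gives
\[
\varphi(C_z)\ge\varphi(F_i)+d,\qquad \varphi(C_y)\ge\varphi(E_i)+d .
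\]

Suppose first that each of $F_1,\dots,F_d$ has at least $d$ vertices. On each $F_i$ take $d$ consecutive vertices, starting from one of least level. Their levels are less than $\varphi(C_z)$. This gives $d^2$ vertices of $K(C_x)\setminus K(C_z)$.

Suppose next that some $F_i$ with $i\le d$ has fewer than $d$ vertices. All of them have level less than $\varphi(C_z)$. The connected set $K(C_z)$ thus misses $F_i$, and so it lies inside $F_i$. If some $E_j$ with $j\le d$ also has fewer than $d$ vertices, then in the same way $K(C_y)$ lies inside $E_j$, and the first alternative holds. If not, the cycles $E_1,\dots,E_d$ have at least $d^2$ vertices in total. All of these lie in $K(C_x)$ and outside $F_i$, so the second alternative holds. This proves the claim.

Under the first alternative in \eqref{alt}, apply the induction hypothesis to both $y$ and $z$. Under the second, $K(C_x)\setminus K(C_z)$ is a union of two intervals with at least $2q_m$ elements in total. It therefore contains a vertex whose number is divisible by $q_m$. The tree attached below that vertex contains the subtree of $y$, and we apply the induction hypothesis to $z$. In both cases $y$ and $z$ are mapped to incomparable descendants of $K(C_x)$.

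Thus $U$ contains every $T$, and $u(n)=O(N)$.
\end{proof}

\begin{theorem}\label{quadratic}
Let $\Sigma$ be any closed surface other than the sphere, the projective plane and the torus. There is a constant $c_2$ such that $M_\Sigma(c_2n)\ge n^2$ for all $n$.
\end{theorem}

\begin{proof}
We first choose a two-sided simple closed curve $\gamma$, and a system $\mathcal B$ of disjoint two-sided simple closed curves, such that every image of $\gamma$ under a homeomorphism of $\Sigma$ meets $\mathcal B$.

If $\Sigma$ is orientable of genus $g\ge2$, let $\gamma$ be separating and noncontractible. Let $\mathcal B$ be a pants decomposition consisting of nonseparating curves. One is obtained by thickening a connected bridgeless cubic multigraph with $2g-2$ vertices. A simple closed curve missing $\mathcal B$ lies in a pair of pants, so it is contractible or nonseparating.

If $\Sigma$ is nonorientable of genus $h\ge2$, let $\gamma$ be two-sided and nonseparating. Let $\mathcal B$ consist of the boundaries of $h$ disjoint M\"obius bands whose complement is planar. Every two-sided simple closed curve missing $\mathcal B$ separates $\Sigma$.

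Take a fixed simplicial triangulation in which $\gamma$ is a cycle. Insert along $\gamma$ a triangulated cylinder with $n$ disjoint rings, and subdivide barycentrically. Call the result $G_1$. Construct $G_2$ in the same way, with a cylinder along every curve of $\mathcal B$. Both triangulations have $O(n)$ vertices, and in both of them every 3-cycle bounds a face.

Such a triangulation has only one drawing on $\Sigma$, up to homeomorphism. To see this, suppose that it has $f$ faces. By Euler's formula, any other drawing on $\Sigma$ has at least $f$ faces that are disks. Each has at least three sides, and there are only $3f$ sides in all. So that drawing has exactly $f$ faces, all of them triangles. Since $\Sigma$ is not the sphere, they are bounded by distinct 3-cycles. Hence the two drawings have the same faces.

A host with both $G_1$ and $G_2$ as minors therefore contains $n$ disjoint cycles $\gamma_1,\dots,\gamma_n$, each an image of $\gamma$ under a homeomorphism of $\Sigma$. It also contains $n$ pairwise disjoint systems of cycles $\mathcal B_1,\dots,\mathcal B_n$, each such an image of $\mathcal B$. Every $\gamma_i$ shares a vertex with every $\mathcal B_j$, and these $n^2$ vertices are distinct.
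\end{proof}

\section{Host Size Analysis}\label{sec8}

Only the size of the boards remains to be estimated. We first state the main theorem.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed connected surface.
\begin{enumerate}
\item If $\Sigma$ is the sphere, the projective plane or the torus, then $M_\Sigma(n)=n^{\alpha+o(1)}$. In particular, $M_\Sigma(n)=O(n^{1.895})$ and $M_\Sigma(n)=\Omega(n^{1.728})$.
\item For every other surface, $M_\Sigma(n)=\Omega(n^2)$.
\end{enumerate}
\end{theorem}

Write $v(B)$ for the number of vertices of a board $B$. The point of the next lemma is that the junctions used at one stage of the recursion cost only $k^{3/2}$ times a power of $\log k$. This is negligible because $\alpha>3/2$.

\begin{lemma}\label{size}
For every $\beta>\alpha$, the parameters $a$ and $k_0$ can be chosen so that $v(D(k))$ and $v(A(k))$ are both at most a constant times $k^\beta$.
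\end{lemma}

\begin{proof}
Let $W=W(k)$. Apart from those in its boards $B(y)$, a tube $T(x)$ contains at most $1+4x/W$ junctions. Therefore
\[
v(T(x))\le\sum_{i\ge0,\ x/2^i>W}2^i\,v\bigl(B(x/2^i)\bigr)+O(W^2+xW).
\]
Suppose that $x\le k$, and that $v(D(y))\le Ky^\beta$ for all $1\le y\le x$. Since $\beta>1.7$, we have $\sum_{i\ge0}2^{i(1-\beta)}<3$. Applying the displayed inequality twice gives
\begin{equation}\label{tubesize}
\begin{aligned}
v(C(x))&\le3Kx^\beta+O(W^2+xW),\\
v(A(x))&\le9Kx^\beta+O(W^2+xW\log k).
\end{aligned}
\end{equation}
Both error terms are $O(k^{3/2}\log^2k)$, with an absolute constant.

For $k\ge k_0$, the board $D(k)$ consists of at most $u(4a)$ copies of each of $C(k/a)$, $A(k/a)$ and $J_W$. So if $v(D(y))\le Ky^\beta$ for all $1\le y\le k/a$, then
\[
v(D(k))\le u(4a)\Bigl(12K(k/a)^\beta+c_3k^{3/2}\log^2k\Bigr)
\]
for an absolute constant $c_3$. We now choose the parameters in turn.
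\begin{itemize}
\item Since $\beta>\alpha$ and $u$ is nondecreasing, there is an integer $a\ge2$ with $12\,u(4a)\le a^\beta/2$.
\item Choose $k_0\ge a$ so that $c_3u(4a)k^{3/2}\log^2k\le k^\beta/2$ for all $k\ge k_0$.
\item Choose $K\ge1$ so that $v(D(k))\le Kk^\beta$ for $1\le k<k_0$.
\end{itemize}
Induction gives $v(D(k))\le Kk^\beta$ for all $k$. The bound for $A(k)$ then follows from \eqref{tubesize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the three surfaces in (1), Lemmas~\ref{hosts} and~\ref{size} show that $M_\Sigma(n)$ is at most a constant times $n^\beta$, for every $\beta>\alpha$. Theorem~\ref{lower} and the definition of $\alpha$ give $M_\Sigma(n)\ge n^{\alpha-o(1)}$. The numerical bounds follow from Lemma~\ref{trees}. Part (2) follows from Theorem~\ref{quadratic}.
\end{proof}

Combined with Theorem~\ref{lower}, the upper bound also shows that the lower limit defining $\alpha$ is a limit.

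\section{Some open questions}\label{sec9}

By Theorem~\ref{main}, any improvement of the exponent for planar graphs is equivalent to the same improvement for trees.

\begin{question}
What is the exact value of $\alpha$?
\end{question}

Theorem~\ref{lower} loses only constant factors. Our upper bound loses a constant factor at each stage of the recursion.

\begin{question}
Is $M_\Sigma(n)=\Theta(u(n))$ when $\Sigma$ is the sphere?
\end{question}

Theorem~\ref{quadratic} depends on the host having exactly the same surface as the graphs that it contains.

\begin{question}
If the graphs lie on a surface of genus $g$, how large must the genus of the host be for $n^{\alpha+o(1)}$ vertices to suffice?
\end{question}

\end{document}
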